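\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\begin{frontmatter}
\title{Parity Balancing in $\ell_1$ by Pairing in One Coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao and Li proved that \(n\) unit vectors in \(\ell_1^d\) have a signed sum of
norm at most \(d-1\) whenever \(n-d\) is odd. We give a short proof using only
linear dependence and the triangle inequality. Vectors in the unit ball can be
balanced to within \(d-1\) as soon as some coordinate is dominant for none of
them. If a coordinate is dominant for an even number of the given unit vectors,
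replacing these by differences of pairs produces such a list. Otherwise, by
parity, some vector has no dominant coordinate, and one exchange finishes the
proof.
\end{abstract}

\begin{keyword}
vector balancing \sep signed sums \sep \(\ell_1\)-norm \sep parity
\MSC[2020] 52A40 \sep 05D40
\end{keyword}
\end{frontmatter}

\section{Introduction}

Any finite list of unit vectors in a \(d\)-dimensional normed space has a signed
sum of norm at most \(d\) \cite{BG}. In \(\ell_1^d\), the vectors
\(e_1,\dots,e_d\) admit nothing shorter.

Swanepoel showed that in a normed plane the bound drops to \(1\) for lists of
odd length, and suggested that \(d-1\) might suffice in general when the length
and the dimension differ in parity \cite{Swanepoel}. Zhao and Li confirmed this
for \(\ell_1^d\) \cite{ZL}. We give a simpler proof of their theorem.

\begin{theorem}[Zhao and Li]\label{thm:main}
If \(v_1,\dots,v_n\) are unit vectors in \(\ell_1^d\) and \(n-d\) is odd, then
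some \(\eps\in\{-1,1\}^n\) satisfies
\[
\left\|\sum_{i=1}^n\eps_iv_i\right\|_1\le d-1.
\]
\end{theorem}

No smaller constant works, as one sees from \(e_1,\dots,e_{d-1}\) together with
an even number of copies of \(e_d\).

Write \(z(r)\) for the \(r\)-th coordinate of \(z\in\R^d\), and call \(r\)
\emph{dominant} for \(z\) if \(|z(r)|>\sum_{l\ne r}|z(l)|\). A vector has at
most one dominant coordinate. We prove the following statement.

\begin{theorem}\label{thm:structure}
Let \(v_1,\dots,v_n\) be unit vectors in \(\ell_1^d\), \(d\ge1\), all of whose
signed sums have norm greater than \(d-1\). Then
\begin{enumerate}
\item[\textup{(i)}] each coordinate is dominant for an odd number of the
\(v_i\);
\item[\textup{(ii)}] each \(v_i\) has a dominant coordinate.
\end{enumerate}
\end{theorem}

Together, (i) and (ii) express \(n\) as a sum of \(d\) odd numbers. Hence
\(n-d\) is even, and Theorem~\ref{thm:main} follows.

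The proof in \cite{ZL} matches \(2d\) points with \(2d\) cones, determines the
sign of each vertex exchange by Cramer's rule, and carries an invariant through
the connected graph of a polytope. We need none of these steps. Instead we use
one cone and one inequality about it, \eqref{eq:grow} below. The inequality
first shows that ordinary rounding gains \(1\) if some coordinate is dominant
for none of the vectors. It then shows that subtracting two unit vectors of the
cone keeps us in the unit ball and destroys their dominant coordinate. This
gives (i), and (ii) takes a single exchange.

Several ingredients come from earlier work. Lemma~\ref{lem:reduce} is the
classical linear dependence argument \cite{BG}. Dominant coordinates, and the
idea of locating a point in a cone by moving in a coordinate direction and
rounding, are from \cite[Lemma~3.2]{ZL}. Assertion (ii) is a step of the proof
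in \cite[Section~4]{ZL}, and our argument for it is a shortened form of theirs.
For the Euclidean parity problem, Hollom and Sorkin pair nearly parallel
vectors \cite{HS}, and Zhao and Li replace groups of even size by short signed
sums \cite{ZL2}. What we add are the two uses of \eqref{eq:grow}. No result
from these papers is assumed.

We recall rounding in Section~\ref{sec:rounding}, improve it in
Section~\ref{sec:cone}, and prove Theorem~\ref{thm:structure} in
Section~\ref{sec:parity}. Section~\ref{sec:algorithm} reads the proof as an
algorithm.

\section{Fractional signs and rounding}\label{sec:rounding}

From now on \(\|\cdot\|\) is the \(\ell_1\)-norm, for coefficient vectors as
well. Given \(a_1,\dots,a_d\in\R^d\), we write \(Ax=\sum_{i=1}^dx_ia_i\).

\begin{lemma}[Reduction to \(d\) vectors]\label{lem:reduce}
From any list of \(m\ge d\) vectors in \(\R^d\) one can select \(d\) members
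\(a_1,\dots,a_d\) and a signed sum \(p\) of the other \(m-d\) so that
\(p+Ay=0\) for some \(y\in[-1,1]^d\).
\end{lemma}

\begin{proof}
Let the list be \(w_1,\dots,w_m\). Among the \(x\in[-1,1]^m\) with
\(\sum_ix_iw_i=0\), which include \(x=0\), take one with the fewest entries in
\((-1,1)\). If there were more than \(d\) such entries, the corresponding
vectors would satisfy a nontrivial linear relation. We could add a growing
multiple of this relation to \(x\) until one more entry reached \(\pm1\). So at
least \(m-d\) entries of \(x\) are signs. Use \(m-d\) of them to form \(p\), and
let \(y\) consist of the remaining entries.
\end{proof}

In this situation \(p+A\xi\) is a signed sum of the whole list for every
\(\xi\in\{-1,1\}^d\). To \emph{round} \(x\in[-1,1]^d\) is to choose such a
\(\xi\) with \(|\xi_i-x_i|=1-|x_i|\) for all \(i\). If every \(\|a_i\|\le1\),
the triangle inequality gives, for any \(p\in\R^d\),
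\begin{equation}\label{eq:round}
\|p+A\xi\|\le\|p+Ax\|+d-\|x\|.
\end{equation}
Rounding \(y\) itself yields the classical bound \(d\).

\section{Rounding with one cone}\label{sec:cone}

The set
\[
\C=\Bigl\{c\in\R^d:\ c(1)>\sum_{l\ge2}|c(l)|\Bigr\}
\]
is closed under addition, and coordinate \(1\) is dominant for \(z\) exactly
when \(z\in\C\) or \(-z\in\C\). We need two more properties:
\begin{align}
\|z-te_1\|<t&\quad\Longrightarrow\quad z\in\C,\label{eq:ball}\\
z(1)\ge0,\ c\in\C&\quad\Longrightarrow\quad\|z\|<\|z+c\|.\label{eq:grow}
\end{align}
The first holds because \(\|z-te_1\|\ge t-z(1)+\sum_{l\ge2}|z(l)|\). For the
second, adding \(c\) raises the absolute value of the first coordinate by
\(c(1)\), while the other absolute values fall by at most
\(\sum_{l\ge2}|c(l)|<c(1)\) in total.

\begin{lemma}[A missing coordinate]\label{lem:missing}
Let \(a_1,\dots,a_d\in\R^d\) have norm at most \(1\), and let \(p+Ay=0\) with
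\(y\in[-1,1]^d\). If some coordinate is dominant for none of the \(a_i\), then
\(\|p+A\xi\|\le d-1\) for some \(\xi\in\{-1,1\}^d\).
\end{lemma}

\begin{proof}
We may assume that the coordinate is the first. Deleting it leaves \(d\)
vectors in \(\R^{d-1}\), so there is \(b\ne0\) with \(Ab=\lambda e_1\) and
\(\lambda\ge0\). Move from \(y\) in the directions \(b\) and \(-b\) as far as
the cube \([-1,1]^d\) allows. We reach points \(x^+\) and \(x^-\) with
\[
p+Ax^\pm=\pm t^\pm e_1,\qquad t^\pm\ge0,\qquad |x^+_j|=|x^-_k|=1
\]
for some indices \(j,k\). Put \(f=x^+_ja_j\) and \(g=x^-_ka_k\).

If \(\|x^+\|\ge1+t^+\) or \(\|x^-\|\ge1+t^-\), rounding that point gives the
result by \eqref{eq:round}. Otherwise
\begin{align*}
\|(p+f)-t^+e_1\|&=\Bigl\|\sum_{i\ne j}x_i^+a_i\Bigr\|\le\|x^+\|-1<t^+,\\
\|-(p+g)-t^-e_1\|&=\Bigl\|\sum_{i\ne k}x_i^-a_i\Bigr\|\le\|x^-\|-1<t^-.
\end{align*}
By \eqref{eq:ball}, both \(p+f\) and \(-(p+g)\) lie in \(\C\), and so does their
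sum \(f-g\). No multiple of \(a_j\) lies in \(\C\), so \(j\ne k\).

Now use both signs at once, and put \(q=p+f+g\). Apply \eqref{eq:grow} to
whichever of \(q\) and \(-q\) has nonnegative first coordinate. It gives
\[
\|q\|<\|q-(p+g)\|=\|f\|
\qquad\text{or}\qquad
\|q\|<\|-q+(p+f)\|=\|g\|.
\]
In either case \(\|q\|<1\). Adding the other \(d-2\) vectors \(a_i\) with
arbitrary signs gives a sum \(p+A\xi\) of norm less than \(d-1\).
\end{proof}

\section{Pairing and the parity argument}\label{sec:parity}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(i) Suppose that some coordinate, say the first, is dominant for an even number
of the \(v_i\), possibly zero. Negating a vector does not change the set of
signed sums, so we may assume that these vectors lie in \(\C\). Split them into
pairs, and replace each pair \(u,v\), named so that \(u(1)\ge v(1)\), by
\(w=u-v\). Leave all other vectors as they are.

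Since \(w(1)\ge0\) and \(v\in\C\), \eqref{eq:grow} gives
\(\|w\|<\|w+v\|=1\). Also \(w\notin\C\), for otherwise \eqref{eq:grow} would give
\(1=\|v\|<\|v+w\|=1\). Finally \(-w\notin\C\), because \(w(1)\ge0\).

Thus the new list lies in the unit ball, and coordinate \(1\) is dominant for
none of its members. It has a signed sum of norm at most \(d-1\): this is
trivial if it has fewer than \(d\) members, and otherwise follows from
Lemmas~\ref{lem:reduce} and~\ref{lem:missing}. That sum is also a signed sum of
\(v_1,\dots,v_n\), a contradiction.

(ii) Suppose that a member \(u\) of the list has no dominant coordinate. By (i)
there are at least \(d\) other members. Applying Lemma~\ref{lem:reduce} to all
members except \(u\) gives \(p+Ay=0\). Since \(a_1,\dots,a_d,u\) are linearly
dependent, the equation
\[
p+Ax+su=0
\]
holds along a line through \((x,s)=(y,0)\). This line meets \([-1,1]^{d+1}\) in
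a segment, and each endpoint of the segment has an entry \(\pm1\).

Suppose that \(|x_j|=1\) at an endpoint. Absorb \(x_ja_j\) into \(p\), and let
\(u\), with coefficient \(s\), take the place of \(a_j\). At most \(d-1\) of the
resulting \(d\) vectors have a dominant coordinate, so some coordinate is
dominant for none of them. Lemma~\ref{lem:missing} then gives a signed sum of
\(v_1,\dots,v_n\) of norm at most \(d-1\), a contradiction.

Hence \(|s|=1\) at both endpoints. As the segment contains \((y,0)\), they have
the form \((x^+,1)\) and \((x^-,-1)\). Subtracting their equations gives
\[
2=\|2u\|=\|A(x^--x^+)\|\le\|x^+\|+\|x^-\|,
\]
so one endpoint \((x,s)\) has \(\|x\|\ge1\). Round this \(x\). By
\eqref{eq:round}, with \(p+su\) in place of \(p\), the signed sum
\(p+su+A\xi\) has norm at most \(d-1\), again a contradiction.
\end{proof}

\section{A deterministic construction}\label{sec:algorithm}

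Let \(n-d\) be odd. Any signs will do if \(n<d\), and for \(n>d\) the proof
finds them as follows.
\begin{enumerate}
\item For each coordinate, count the vectors for which it is dominant.
\item If a count is even, pair those vectors as in (i), balance the new list by
Lemmas~\ref{lem:reduce} and~\ref{lem:missing} (or arbitrarily, if it has fewer
than \(d\) members), and expand the signed differences.
\item If every count is odd, some vector \(u\) has no dominant coordinate. Apply
Lemma~\ref{lem:reduce} to the others and compute the segment in (ii). Finish
with Lemma~\ref{lem:missing} if an endpoint has some \(|x_j|=1\), and otherwise
round at an endpoint with \(\|x\|\ge1\).
\end{enumerate}
Apart from one use of Lemma~\ref{lem:reduce}, this takes \(O(nd)\) exact
arithmetic operations and comparisons, and the solution of at most two
homogeneous linear systems in at most \(d+1\) unknowns. Carrying out
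Lemma~\ref{lem:reduce} by basis exchanges, as in \cite[Section~5]{ZL}, therefore
recovers the \(O(nd^2)\) bound of the direct construction given there.

\end{document}
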